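\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\title{The free hypergeometric law via labelled boundary diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A free hypergeometric variable is the sum of the entries in an $n\times m$ block of the matrix of coordinates on the quantum permutation group $S_N^+$. Banica, Bichon and Curran introduced these variables and found their law when $n=m=\sqrt N$. We find it for all $n$, $m$ and $N$. Outside a few elementary cases, it has at most one atom, and its density is a semicircle multiplied by a series of simple fractions with integer poles. The method is to read the Weingarten formula as an evaluation of Temperley--Lieb diagrams against a labelled boundary, as in Nurcombe's label algebra, where an odd number of strings may meet the boundary. The same calculation gives a Markov property for the sums over an increasing chain of blocks.
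\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

The free hypergeometric law \cite{BBC} is the analogue, for Wang's quantum permutation group $S_N^+$ \cite{Wang}, of the law of sampling without replacement. In a uniformly random $N\times N$ permutation matrix, the sum of the entries in an $n\times m$ block is hypergeometric. If the entries are replaced by the coordinates $u_{ij}$ of $S_N^+$, which are non-commuting projections, and the uniform measure by the Haar state, the block sum becomes a self-adjoint operator $X(n,m,N)$. The problem is to find its distribution.

The moments of $X(n,m,N)$ are given by the Weingarten formula of Banica and Collins \cite{BC}, but this involves the inverse of a matrix whose size is a Catalan number. Banica, Bichon and Curran \cite{BBC} proved free Poisson and semicircular limit theorems as $N\to\infty$. They also obtained an exact answer for the parameters $(n,n,n^2)$, by relating that case to a coordinate of the free orthogonal group $O_n^+$, whose law had been computed by Banica, Collins and Zinn-Justin \cite{BCZ}. The general case was left open, and we know of no later formula for it.

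Our goal is to solve this problem for all parameters. The substantial case is $N\geq5$ and $2\leq n,m\leq N-2$. Put
\begin{align}\label{eq:gammakappa}
\gamma=\frac{nm-2n-2m+N}{N-4},\qquad
\kappa=\frac{1}{N-4}\sqrt{\frac{\big(n(N-n)-N\big)\big(m(N-m)-N\big)}{N}},
\end{align}
and define two integer sequences $(y_j^-)_{j\in\mathbb Z}$ and $(y_j^+)_{j\in\mathbb Z}$ by
\begin{equation}\label{eq:poles}
\begin{gathered}
y^\pm_{j+1}+y^\pm_{j-1}=(N-2)\,y^\pm_j-(nm-2n-2m+N),\\
y^-_{-1}=n+m-N,\qquad y^-_0=0,\qquad y^+_{-1}=m,\qquad y^+_0=n.
\end{gathered}
\end{equation}
We show in Theorem \ref{thm:law} that the law consists of at most one atom, together with the density
\begin{align}\label{eq:density}
f(x)=\frac{1}{2\pi}\sqrt{1-\frac4N}\,\sqrt{4\kappa^2-(x-\gamma)^2}\;
\sum_{j\in\mathbb Z}\left(\frac{1}{x-y_j^-}+\frac{1}{y_j^+-x}\right),
\qquad |x-\gamma|<2\kappa.
\end{align}
For example, $X(2,2,5)$ has an atom of mass $1/5$ at $0$. Its remaining mass is spread over the interval with endpoints $1\pm2/\sqrt5$, and the two sequences are
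\begin{align*}
\dots,-4,-1,0,0,-1,-4,\dots\qquad\text{and}\qquad\dots,6,3,2,2,3,6,\dots.
\end{align*}

The idea that we use comes from the ghost and label algebras of Nurcombe \cite{Ghost,Label}. In the label algebra, each string endpoint on a boundary carries a label, and a string with both ends on the boundary is replaced by a parameter depending on its two labels. The labels can record parity, so the number of strings meeting the boundary need not be even. We use this construction, though not the presentation proved in \cite{Label}. With labels that record a parity and a matrix index, each side of the Weingarten formula becomes the evaluation of a Temperley--Lieb (TL) diagram against a boundary. Every factor $u_{ij}$ contributes two strings, so only even diagrams occur at first. By passing through odd diagrams, we can remove these strings one at a time, and we obtain a first-order recursion that can be solved.

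Several other ingredients are known. The orthogonal basis of TL diagrams indexed by paths was used by Di Francesco \cite{DF}, and a version with boundaries by de Gier and Nichols \cite{dGN}. Our recursion leads to Askey--Wilson polynomials \cite{AW} whose parameters satisfy $ab=cd=q$. Koornwinder \cite{Koo} found this subfamily as spherical functions on $SU_q(2)$, and the computation in \cite{BCZ} also passes through $SU_q(2)$. The Markov property that we prove is modelled on Biane's theorem for processes with free increments \cite{Biane}, and on the martingale polynomials of Bryc and Weso\l owski \cite{BW}.

The sections are arranged as follows.

Section \ref{s:defs} defines the variables and the labelled diagrams, and Section \ref{s:weingarten} rewrites the Weingarten formula in terms of these diagrams. The resulting expression can be evaluated in any orthogonal basis of TL diagrams, and we recall a suitable one in Section \ref{s:paths}.

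Section \ref{s:recursions} is the centre of the argument. There we compute how the Jones--Wenzl projectors interact with the labelled boundary. In Section \ref{s:polys}, this gives the orthogonal polynomials of $X(n,m,N)$, and in Section \ref{s:moments}, a closed formula for its Chebyshev moments.

Finally, in Section \ref{s:law}, we obtain the law and the Markov property. As corollaries, we find the norm of $X(n,m,N)$, and the law of the sum of squares over any block of $O_M^+$. We do not treat joint laws of blocks that are not nested. Some routine identities are checked in Appendix \ref{app:params}.

\subsection*{Conventions}
Unless stated otherwise, $N\geq4$. We put $\beta=\sqrt N$, and define $[0]=0$, $[1]=1$ and $[j+1]=\beta[j]-[j-1]$. Since $\beta\geq2$, induction gives
\begin{align}\label{eq:ratio}
[j]>0,\qquad \beta\,[j-1]<2\,[j],\qquad j\geq1.
\end{align}
Diagram spaces are real vector spaces. We write $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$, and $(x_1,\dots,x_r;q)_k$ for the product of the $(x_i;q)_k$.

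\section{Definitions}\label{s:defs}

In this section, we introduce the variables to be studied and the diagrams used to study them.

\subsection{Free hypergeometric variables}

The algebra $C(S_N^+)$ is the universal unital $C^*$-algebra generated by projections $u_{ij}$, $1\leq i,j\leq N$, such that each row and each column of $(u_{ij})$ sums to $1$. Its Haar state $h$ is a trace. For $I,J\subseteq\{1,\dots,N\}$ with $|I|=n$ and $|J|=m$, put
\begin{align*}
X=X_{I,J}=\sum_{i\in I}\sum_{j\in J}u_{ij}.
\end{align*}
The \textit{law} of $X$ is the compactly supported probability measure with moments $h(X^r)$. It depends only on $(n,m,N)$, and we write $X(n,m,N)$ for any such variable.

Let $\NC(k)$ be the set of non-crossing partitions of $\{1,\dots,k\}$. We write $|\pi|$ for the number of blocks of $\pi$, and $\pi\vee\sigma$ for the join in the lattice of all set partitions. For a sequence $\bi=(i_1,\dots,i_k)$, let $\delta_\pi(\bi)$ be $1$ if $\bi$ is constant on each block of $\pi$, and $0$ otherwise. Write $u_{\bi\bj}=u_{i_1j_1}\cdots u_{i_kj_k}$. By \cite{BC}, for $N\geq 4$ the matrix $\big(N^{|\pi\vee\sigma|}\big)_{\pi,\sigma\in\NC(k)}$ has an inverse $W$, and
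\begin{align}\label{eq:weingarten}
h(u_{\bi\bj})=\sum_{\pi,\sigma\in\NC(k)}\delta_\pi(\bi)\,W(\pi,\sigma)\,\delta_\sigma(\bj).
\end{align}

\subsection{Labelled diagrams}

An $(l,r)$-\textit{diagram} is a rectangle with $l$ nodes on its left side and $r$ on its right, numbered from the top on each side. Its lower edge is the \textit{boundary}. Each node is the endpoint of one string, and the strings do not cross. A string joins two nodes, or a node to the boundary, and each endpoint on the boundary carries a label. A string joining two nodes on the same side is a \textit{link}.

Let $L_{l,r}$ be the span of these diagrams, so $L_{0,0}=\mathbb R$. The product $L_{l,r}\times L_{r,s}\to L_{l,s}$ is given by placing diagrams side by side. Each loop is replaced by $\beta$. Each \textit{boundary arc}, meaning a string with both ends on the boundary, is replaced by a parameter depending on its left and right labels. Concatenation does not alter labels, so the product is associative. This is the construction of \cite[\S2.2]{Label}, with one boundary, and with the two sides allowed to have different sizes.

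Fix subsets $I_0\subseteq I$, with $|I|=n$. Our labels consist of a \textit{parity} and a \textit{value}. The value is either an element of $I_0$, or a symbol $*$ that stands for an index summed over $I$. The parameters are given in Table \ref{tab:params}. An arc with left value $*$ and right value in $I_0$ will never occur, and may be assigned $0$.

\begin{table}[ht]
\centering
\caption{Parameters of boundary arcs, where $i,i'\in I_0$.}\label{tab:params}
\vspace{2mm}
\begin{tabular}{|c|c|c|}
\hline
Left and right values & Left label odd & Left label even\\
\hline
$i$, $i'$ & $\delta_{ii'}/\beta$ & $\delta_{ii'}$\\
$i$, $*$ & $1/\beta$ & $1$\\
$*$, $*$ & $n/\beta$ & $1$\\
\hline
\end{tabular}
\end{table}

We need two families of diagrams, in which every node is joined to the boundary. Both are defined for odd as well as even $j$.
\begin{itemize}
\item For $\bi\in I_0^{\lceil j/2\rceil}$, let $\eta_j(\bi)\in L_{0,j}$ be the diagram whose string at node $s$ has value $i_{\lceil s/2\rceil}$ and the parity of $s$.
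\item Let $\xi_j\in L_{j,0}$ be the diagram whose string at node $s$ has value $*$ and the parity of $s+1$.
\end{itemize}

Let $\TL_{l,r}\subseteq L_{l,r}$ be spanned by the diagrams with no string on the boundary. For such diagrams, $D^*$ is the reflection of $D$ in a vertical line, and $D\otimes D'$ is $D$ drawn above $D'$. We write $\id_j$ for the identity of $\TL_{j,j}$, $\cup$ for the unique diagram in $\TL_{2,0}$, and $\cap=\cup^*$. The trace $\tr$ on $\TL_{j,j}$ joins corresponding left and right nodes, and gives each loop the value $\beta$. We equip $\TL_{l,r}$ with the symmetric form $(D,D')=\tr(D^*D')$.

The \textit{boundary numbering} of the nodes of a diagram $D\in\TL_{l,r}$ runs down the left side and then up the right side, from $1$ to $l+r$. In the product $\eta_l(\bi)D\,\xi_r$, the endpoints appear along the boundary in this order. As $l+r$ is even, the parity in each label is the parity of its position.

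\section{Weingarten sums}\label{s:weingarten}

In this section, we express mixed moments as evaluations against two labelled boundaries, one for the rows and one for the columns.

Suppose $l+r=2k$. To $\pi\in\NC(k)$ we attach a diagram $D_\pi\in\TL_{l,r}$, using the boundary numbering. A block $\{t_1<\dots<t_e\}$ gives the strings
\begin{align}\label{eq:fatten}
\{2t_1-1,\,2t_e\},\qquad\{2t_g,\,2t_{g+1}-1\},\quad 1\leq g<e.
\end{align}
This is the usual fattening bijection from $\NC(k)$ to the diagram basis of $\TL_{l,r}$; see \cite{KS}, where the next lemma can also be found.

\begin{lemma}\label{lem:gram}
For $\pi,\sigma\in\NC(k)$, we have $(D_\pi,D_\sigma)=\beta^{\,k-|\pi|-|\sigma|}\,N^{|\pi\vee\sigma|}$.
\end{lemma}
\begin{proof}
Draw $\pi$ and $\sigma$ on opposite hemispheres. Form a graph on the sphere with a vertex for each block of $\pi$ or $\sigma$, and an edge for each $t\in\{1,\dots,k\}$ joining the two blocks that contain $t$. It has $|\pi\vee\sigma|$ components. The loops counted by $(D_\pi,D_\sigma)$ are the boundary circles of a thin neighbourhood of this graph. By Euler's formula for each component, there are $2|\pi\vee\sigma|-|\pi|-|\sigma|+k$ of them.
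\end{proof}

\begin{lemma}\label{lem:evaluate}
Let $\bi\in I_0^l$ and $\pi\in\NC(l+r)$, and regard $D_\pi$ as an element of $\TL_{2l,2r}$. Then
\begin{align*}
\eta_{2l}(\bi)\,D_\pi\,\xi_{2r}=\beta^{-|\pi|}\sum_{\bi'\in I^r}\delta_\pi(\bi\bi'),
\end{align*}
where $\bi\bi'$ is the concatenated sequence.
\end{lemma}
\begin{proof}
Both sides are products over the blocks of $\pi$. Among the strings \eqref{eq:fatten} of a block, only the first has an odd left endpoint. By Table \ref{tab:params}, a block contained in $\{l+1,\dots,l+r\}$ contributes $n/\beta$ to the left side. Any other block contributes $1/\beta$ if $\bi$ is constant on its intersection with $\{1,\dots,l\}$, and $0$ otherwise. Since $I_0\subseteq I$, the contributions to the right side are the same.
\end{proof}

For example, with $l=1$, $r=2$ and $\pi=\{\{1,3\},\{2\}\}$, we have
\begin{align*}
\eta_2(i)\,D_\pi\,\xi_4\;=\;
\begin{tikzpicture}[baseline=1mm,scale=0.5]
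\draw[dotted] (0.3,0)--(6.7,0);
\draw (1,0) arc (180:0:2.5 and 1.7);
\draw (2,0) arc (180:0:1.5 and 1.1);
\draw (3,0) arc (180:0:0.5);
\foreach \x/\lab in {1/i,2/i,3/*,4/*,5/*,6/*} {\node[below] at (\x,0) {\scriptsize $\lab$};}
\end{tikzpicture}
\;=\;\frac1\beta\cdot1\cdot\frac n\beta.
\end{align*}

Now fix also $J_0\subseteq J$, with $|J|=m$. A prime on $\eta$, $\xi$, or a quantity derived from them means that $(I_0,I,n)$ is replaced by $(J_0,J,m)$.

\begin{proposition}\label{prop:mixed}
Let $\bi\in I_0^l$ and $\bj\in J_0^l$. If $\mathcal B$ is an orthogonal basis of $\TL_{2l,2r}$, then
\begin{align*}
h(u_{\bi\bj}X^r)=\beta^{\,l+r}\sum_{B\in\mathcal B}
\frac{\big(\eta_{2l}(\bi)\,B\,\xi_{2r}\big)\big(\eta'_{2l}(\bj)\,B\,\xi'_{2r}\big)}{(B,B)}.
\end{align*}
\end{proposition}
\begin{proof}
Let $G$ be the Gram matrix of the diagrams $D_\pi$. By Lemma \ref{lem:gram}, $G$ is invertible and $W(\pi,\sigma)=\beta^{\,l+r-|\pi|-|\sigma|}G^{-1}(\pi,\sigma)$. Sum \eqref{eq:weingarten} over the last $r$ row indices in $I$ and the last $r$ column indices in $J$. By Lemma \ref{lem:evaluate}, this gives
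\begin{align}\label{eq:mixedgram}
h(u_{\bi\bj}X^r)=\beta^{\,l+r}\sum_{\pi,\sigma}\big(\eta_{2l}(\bi)D_\pi\xi_{2r}\big)\,G^{-1}(\pi,\sigma)\,\big(\eta'_{2l}(\bj)D_\sigma\xi'_{2r}\big).
\end{align}
The sum is the pairing of two linear functionals under the form dual to $(\cdot,\cdot)$, so it may be computed in any basis.
\end{proof}

\section{Path basis}\label{s:paths}

In this section, we recall the orthogonal basis to which Proposition \ref{prop:mixed} will be applied.

We use the following standard facts about the Jones--Wenzl projectors $P_j\in\TL_{j,j}$ \cite{Wenzl,KL}. They satisfy $P_0=\id_0$, $P_1=\id_1$, $P_j^2=P_j=P_j^*$ and $P_j(P_{j-1}\otimes\id_1)=P_j$. If a diagram $D$ has a link on its right side, then $DP_j=0$. Moreover,
\begin{align}
P_j&=P_{j-1}\otimes\id_1-\frac{[j-1]}{[j]}\,(P_{j-1}\otimes\id_1)(\id_{j-2}\otimes\cup\cap)(P_{j-1}\otimes\id_1),\qquad j\geq2,\label{eq:wenzl}
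\end{align}
and
\begin{align}\label{eq:partialtrace}
(\id_{j-1}\otimes\cap)(P_j\otimes\id_1)(\id_{j-1}\otimes\cup)=\frac{[j+1]}{[j]}\,P_{j-1},\qquad \tr P_j=[j+1].
\end{align}

A \textit{path} of length $l$ is a sequence $p=(p_0,\dots,p_l)$ of non-negative integers with $p_0=0$ and steps $\pm1$. Its \textit{height} is $p_l$. For any sequence $(c_j)_{j\geq1}$, let $c_p$ be the product of $c_j$ over all steps of $p$ of the form $j\to j-1$. In particular, this defines $\nu_p$ from $\nu_j=[j+1]/[j]$.

For a path $p$ of length $l$ and height $j$, we define $v_p\in\TL_{l,j}$ recursively. For $l=0$, it is the empty diagram. Otherwise, let $p^-$ be $p$ without its last step, and put
\begin{align*}
v_p=\begin{cases}(v_{p^-}\otimes\id_1)\,P_j,&\text{if the last step is }j-1\to j,\\
(v_{p^-}\otimes\id_1)(\id_j\otimes\cup),&\text{if the last step is }j+1\to j.\end{cases}
\end{align*}
By induction, $v_pP_j=v_p$.

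\begin{lemma}\label{lem:basis}
The elements $v_pv_{\tilde p}^*$, where $p$ and $\tilde p$ are paths of lengths $l$ and $r$ with the same height, form an orthogonal basis of $\TL_{l,r}$. If that height is $j$, then $(v_pv_{\tilde p}^*,v_pv_{\tilde p}^*)=\nu_p\,\nu_{\tilde p}\,[j+1]$.
\end{lemma}
\begin{proof}
We first show, by induction on the length, that paths $o$ and $p$ of the same length satisfy $v_o^*v_p=\delta_{op}\nu_pP_j$, where $j$ is the height of $p$. If $o^-\neq p^-$, the product vanishes by the inductive hypothesis. If $o^-=p^-$ but $o\neq p$, the heights differ. Every diagram between different numbers of nodes has a link on its larger side, so the product is killed by a projector. If $o=p$, the formula follows from the absorption of projectors for an upward step, and from \eqref{eq:partialtrace} for a downward step.

Orthogonality and the norms now follow by taking traces. The norms are positive, so the elements are independent. The pairs $(p,\tilde p)$ correspond to Dyck paths of length $l+r$, and their number is therefore $\dim\TL_{l,r}$.
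\end{proof}

\section{Boundary recursions}\label{s:recursions}

In this section, we evaluate the path basis against the boundary. Lemma \ref{lem:step} treats the summed indices, and Lemma \ref{lem:labels} treats the fixed ones. Both proofs alternate between even and odd diagrams.

Put $\alpha_j=n/\beta$ for $j$ odd, and $\alpha_j=1$ for $j$ even. By Table \ref{tab:params}, this is the parameter obtained by joining nodes $j$ and $j+1$ of $\xi_{j+1}$. Define
\begin{align}\label{eq:rhorec}
\rho_1=\alpha_1,\qquad\rho_j=\alpha_j-\frac{[j-1]}{[j]}\,\rho_{j-1},\quad j\geq2.
\end{align}
The solution is
\begin{align}\label{eq:rho}
\rho_{2k-1}=\frac{[k]\big(n[k]-\beta[k-1]\big)}{\beta\,[2k-1]},\qquad
\rho_{2k}=\frac{[k]\big(\beta[k+1]-n[k]\big)}{\beta\,[2k]},
\end{align}
as one checks using $[2k-1]=[k]^2-[k-1]^2$ and $[2k]=[k]\big([k+1]-[k-1]\big)$.

We will use the following observation. Adding a new lowest node, joined to the boundary with value $*$ and the parity of $j$, is a linear map $L_{j,0}\to L_{j+1,0}$. For $D\in\TL_{j,l}$, it sends $D\xi_l$ to $(D\otimes\id_1)\xi_{l+1}$. Hence
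\begin{align}\label{eq:spectator}
D\,\xi_l=\tilde D\,\xi_{\tilde l}\quad\Longrightarrow\quad(D\otimes\id_1)\,\xi_{l+1}=(\tilde D\otimes\id_1)\,\xi_{\tilde l+1}.
\end{align}

\begin{lemma}\label{lem:step}
For $j\geq1$, we have $(\id_{j-1}\otimes\cap)(P_j\otimes\id_1)\,\xi_{j+1}=\rho_j\,P_{j-1}\xi_{j-1}$.
\end{lemma}
\begin{proof}
For $j=1$, this says that $\cap\,\xi_2=\alpha_1$. For $j\geq2$, substitute \eqref{eq:wenzl}. The first term gives $(P_{j-1}\otimes\cap)\xi_{j+1}=\alpha_jP_{j-1}\xi_{j-1}$. In the second term, the outer $\cap$ and the $\cup$ form a zigzag. Straightening it leaves
\begin{align*}
-\frac{[j-1]}{[j]}\,P_{j-1}\Big(\big((\id_{j-2}\otimes\cap)(P_{j-1}\otimes\id_1)\big)\otimes\id_1\Big)\xi_{j+1}.
\end{align*}
By the inductive hypothesis and \eqref{eq:spectator}, this equals
\begin{align*}
-\frac{[j-1]}{[j]}\,\rho_{j-1}\,P_{j-1}(P_{j-2}\otimes\id_1)\,\xi_{j-1}
=-\frac{[j-1]}{[j]}\,\rho_{j-1}\,P_{j-1}\xi_{j-1}.
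\end{align*}
The result follows from \eqref{eq:rhorec}.
\end{proof}

\begin{corollary}\label{cor:pathboundary}
If $p$ has length $r$ and height $j$, then $v_p^*\,\xi_r=\rho_p\,P_j\xi_j$.
\end{corollary}
\begin{proof}
Induct on $r$, using \eqref{eq:spectator}. An upward step gives $\rho_{p^-}P_j(P_{j-1}\otimes\id_1)\xi_j=\rho_{p^-}P_j\xi_j$. A downward step gives $\rho_{p^-}(\id_j\otimes\cap)(P_{j+1}\otimes\id_1)\xi_{j+2}$, which is $\rho_{p^-}\rho_{j+1}P_j\xi_j$ by Lemma \ref{lem:step}.
\end{proof}

We now turn to the fixed indices.

\begin{lemma}\label{lem:delete}
Let $D$ be a diagram in $\TL_{l,j}$. Then $\eta_l(\bi)DP_j$ is zero, or a multiple of $\eta_j(\tilde\bi)P_j$ for a subsequence $\tilde\bi$ of $\bi$. Neither $\tilde\bi$ nor the multiple depends on $I$.
\end{lemma}
\begin{proof}
If $D$ has a link on its right side, the product is zero. Otherwise, $D$ is a product of diagrams whose only link joins two adjacent nodes on the left. A link on nodes $2t-1$ and $2t$ deletes $i_t$, and gives a factor of $1/\beta$. A link on nodes $2t$ and $2t+1$ gives zero unless $i_t=i_{t+1}$, in which case it deletes one of these two entries.
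\end{proof}

\begin{lemma}\label{lem:labels}
Let $S_j(\bi)=\eta_j(\bi)P_j\xi_j$. Then
\begin{align*}
S_j(\bi)=\omega_j(\bi)\prod_{1\leq k\leq j/2}\rho_{2k},
\end{align*}
where $\omega_j(\bi)$ does not depend on the set $I\supseteq I_0$.
\end{lemma}
\begin{proof}
We have $S_0=1$ and $S_1=1/\beta$. For $j\geq2$, equation \eqref{eq:wenzl} and Lemma \ref{lem:step} give
\begin{align}\label{eq:Srec}
S_j(\bi)=\eta_j(\bi)(P_{j-1}\otimes\id_1)\,\xi_j-\frac{[j-1]}{[j]}\,\rho_{j-1}\,T,
\end{align}
where
\begin{align*}
T=\eta_j(\bi)(P_{j-1}\otimes\id_1)(\id_{j-2}\otimes\cup)\,P_{j-2}\,\xi_{j-2}.
\end{align*}

\medskip\noindent\textbf{Case $j$ odd:} The lowest string in the first term of \eqref{eq:Srec} is a boundary arc of value $1/\beta$. Hence that term is $S_{j-1}(\bi^-)/\beta$, where $\bi^-$ is $\bi$ without its last entry. By Lemma \ref{lem:delete}, $T$ is a linear combination of numbers $S_{j-2}(\tilde\bi)$, with coefficients independent of $I$. Since $j-1$ is even, the inductive hypothesis shows that both terms of \eqref{eq:Srec} are multiples of $\rho_2\rho_4\cdots\rho_{j-1}$ by numbers independent of $I$.

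\medskip\noindent\textbf{Case $j=2k$ even:} The lowest string in the first term now has value $1$, so that term is $S_{j-1}(\bi)$. We claim that $T=S_{j-1}(\bi)$ as well. The projector $P_{j-2}$ in $T$ is absorbed by $P_{j-1}$, so it suffices to prove that
\begin{align}\label{eq:bend}
\eta_j(\bi)(D\otimes\id_1)(\id_{j-2}\otimes\cup)\,\xi_{j-2}=\eta_{j-1}(\bi)\,D\,\xi_{j-1}
\end{align}
for each diagram $D=D_\pi$ in $\TL_{j-1,j-1}$. In the boundary numbering, both sides have the strings \eqref{eq:fatten}. The labels differ only at position $2k$, whose value is $i_k$ on the left side of \eqref{eq:bend} and $*$ on the right side.

Only the block of $\pi$ containing $k$ is affected. On both sides, its strings $\{2t_g,2t_{g+1}-1\}$ contribute $1$ if $\bi$ is constant on the part of the block in $\{1,\dots,k\}$, and $0$ otherwise. When they contribute $1$, the remaining string $\{2t_1-1,2t_e\}$ contributes $1/\beta$ on both sides. This proves \eqref{eq:bend}.

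As $\alpha_j=1$, equations \eqref{eq:Srec} and \eqref{eq:rhorec} now give $S_j(\bi)=\rho_jS_{j-1}(\bi)$, which completes the induction.
\end{proof}

\section{Orthogonal polynomials}\label{s:polys}

In this section, we combine the row and column boundaries.

Put $\lambda_0=0$ and $\lambda_j=\beta\rho_j\rho_j'/\nu_j$ for $j\geq1$. By \eqref{eq:rho},
\begin{equation}\label{eq:lambda}
\begin{aligned}
\lambda_{2k-1}&=\frac{[k]^2\big(n[k]-\beta[k-1]\big)\big(m[k]-\beta[k-1]\big)}{\beta\,[2k-1]\,[2k]},\\
\lambda_{2k}&=\frac{[k]^2\big(\beta[k+1]-n[k]\big)\big(\beta[k+1]-m[k]\big)}{\beta\,[2k]\,[2k+1]}.
\end{aligned}
\end{equation}
Define monic polynomials $R_k=R_k^{n,m}$ by $R_0=1$ and
\begin{align}\label{eq:Rrec}
xR_k=R_{k+1}+(\lambda_{2k}+\lambda_{2k+1})R_k+\lambda_{2k-1}\lambda_{2k}R_{k-1},
\end{align}
where the last term is omitted for $k=0$.

\begin{proposition}\label{prop:polys}
We have $h(R_k(X))=\delta_{k0}$. More generally, for $\bi\in I_0^l$ and $\bj\in J_0^l$,
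\begin{align*}
h\big(u_{\bi\bj}\,R_k(X_{I,J})\big)=\lambda_2\lambda_4\cdots\lambda_{2k}\;\Psi_k(\bi,\bj),
\end{align*}
where $\Psi_k(\bi,\bj)$ does not depend on the sets $I\supseteq I_0$ and $J\supseteq J_0$.
\end{proposition}
\begin{proof}
Let $Z_{r,k}$ be the sum of $\lambda_{\tilde p}$ over all paths $\tilde p$ of length $2r$ and height $2k$. The coefficients in \eqref{eq:Rrec} are the weights of the ways of taking two steps from height $2k$. So, as in \cite{Flajolet}, induction on $r$ gives
\begin{align}\label{eq:powers}
x^r=\sum_{k=0}^rZ_{r,k}R_k(x).
\end{align}

Apply Proposition \ref{prop:mixed} to the basis of Lemma \ref{lem:basis}, and use Corollary \ref{cor:pathboundary}. A path $\tilde p$ of length $2r$ and height $2k$ has $r-k$ downward steps, so $\beta^{\,r-k}\rho_{\tilde p}\rho'_{\tilde p}/\nu_{\tilde p}=\lambda_{\tilde p}$. We obtain $h(u_{\bi\bj}X^r)=\sum_kZ_{r,k}\Phi_k$, where
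\begin{align*}
\Phi_k=\frac{\beta^{\,l+k}}{[2k+1]}\sum_p\frac{\big(\eta_{2l}(\bi)\,v_pP_{2k}\xi_{2k}\big)\big(\eta'_{2l}(\bj)\,v_pP_{2k}\xi'_{2k}\big)}{\nu_p},
\end{align*}
and $p$ runs over the paths of length $2l$ and height $2k$. The matrix $(Z_{r,k})$ is unitriangular, so comparison with \eqref{eq:powers} gives $h(u_{\bi\bj}R_k(X))=\Phi_k$.

For $l=0$, we have $\Phi_k=\delta_{k0}$, which is the first claim. In general, Lemmas \ref{lem:delete} and \ref{lem:labels} show that $\Phi_k$ is $\prod_{g=1}^k\rho_{2g}\rho'_{2g}$ times a number independent of $I$ and $J$. Since $\rho_{2g}\rho'_{2g}=\lambda_{2g}\nu_{2g}/\beta$, the second claim follows.
\end{proof}

For example, the mean and variance of $X$ are
\begin{align*}
\lambda_1=\frac{nm}{N},\qquad\lambda_1\lambda_2=\frac{nm(N-n)(N-m)}{N^2(N-1)}.
\end{align*}
These agree with the classical values, as they must, since every partition of at most two points is non-crossing.

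\section{Chebyshev moments}\label{s:moments}

In this section, we solve the conditions $h(R_k(X))=\delta_{k0}$ in closed form. We assume that $N\geq5$ and $2\leq n,m\leq N-2$.

Let $q\in(0,1)$ satisfy $q+q^{-1}=N-2$, and put
\begin{align*}
\theta=\frac{1-q}{1+q}=\sqrt{1-\frac4N},\qquad
s=\frac{N-n-1-q}{n-1-q},\qquad t=\frac{N-m-1-q}{m-1-q}.
\end{align*}
Then $s,t>0$, and we define
\begin{align*}
a=\sqrt{qst},\qquad b=\frac qa,\qquad c=-\frac{qs}{a},\qquad d=-\frac{qt}{a}.
\end{align*}
Note that $ab=cd=q$. With $\gamma$ and $\kappa$ as in \eqref{eq:gammakappa}, put $\chi(z)=\gamma-\kappa(z+z^{-1})$. The substitution $x=\chi(z)$ identifies polynomials in $x$ with Laurent polynomials in $z$ that are invariant under $z\mapsto z^{-1}$. Two bases of this space are
\begin{align*}
U_k=\frac{z^{k+1}-z^{-k-1}}{z-z^{-1}},\qquad F_k=(az,az^{-1};q)_k,\qquad k\geq0.
\end{align*}

The Askey--Wilson polynomials are
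\begin{align*}
Q_k=\sum_{j=0}^k\frac{(q^{-k},abcd\,q^{k-1};q)_j\;q^j}{(q,ab,ac,ad;q)_j}\,F_j.
\end{align*}
By \cite[\S14.1]{KLS}, they satisfy
\begin{align}\label{eq:AWrec}
(z+z^{-1}-a-a^{-1})\,Q_k=A_kQ_{k+1}-(A_k+C_k)Q_k+C_kQ_{k-1},
\end{align}
where $C_0=0$ and otherwise
\begin{align*}
A_k&=\frac{(1-abq^k)(1-acq^k)(1-adq^k)(1-abcd\,q^{k-1})}{a\,(1-abcd\,q^{2k-1})(1-abcd\,q^{2k})},\\
C_k&=\frac{a\,(1-q^k)(1-bcq^{k-1})(1-bdq^{k-1})(1-cdq^{k-1})}{(1-abcd\,q^{2k-2})(1-abcd\,q^{2k-1})}.
\end{align*}
This is an identity of rational functions of the parameters, and none of its denominators vanishes here.

The following identities are proved in Appendix \ref{app:params}.

\begin{lemma}\label{lem:params}
\leavevmode
\begin{enumerate}
\item[(i)] $\lambda_{2k+1}=\kappa A_k$ and $\lambda_{2k}=\kappa C_k$ for all $k\geq0$.
\item[(ii)] $\chi(a)=0$, $\chi(b)=n+m-N$, $\chi(c)=n$, $\chi(d)=m$, and $\kappa(a+b-c-d)=1+q$.
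\item[(iii)] For $w=a,b,c,d$, the number $\theta\kappa\big(|w|-|w|^{-1}\big)$ equals, respectively,
\begin{align*}
1-\frac{nm}{N},\qquad1-\frac{(N-n)(N-m)}{N},\qquad1-\frac{n(N-m)}{N},\qquad1-\frac{(N-n)m}{N}.
\end{align*}
\item[(iv)] Each of $|a|,|b|,|c|,|d|$ is less than $q^{-1}$, and at most one of them exceeds $1$.
\end{enumerate}
\end{lemma}

The next proof uses a symmetry argument of the kind applied to the Askey--Wilson integral by Kalnins and Miller \cite{KM}.

\begin{proposition}\label{prop:chebyshev}
For $k\geq1$, regarding $U_{k-1}$ as a polynomial in $x$, we have
\begin{align}\label{eq:chebyshev}
h\big(U_{k-1}(X)\big)=\theta\kappa\;\frac{a^k+b^k-c^k-d^k}{1-q^k}.
\end{align}
\end{proposition}
\begin{proof}
Let $\mathcal L$ be the linear functional on polynomials whose value on $U_{k-1}$ is the right side of \eqref{eq:chebyshev}. Lemma \ref{lem:params}(ii) gives $\mathcal L(1)=1$. Since $\chi(a)=0$, we have $x=-\kappa(z+z^{-1}-a-a^{-1})$. Comparing \eqref{eq:Rrec} with \eqref{eq:AWrec}, and using Lemma \ref{lem:params}(i), we find
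\begin{align*}
R_k=(-1)^k\lambda_1\lambda_3\cdots\lambda_{2k-1}\,Q_k.
\end{align*}
By Proposition \ref{prop:polys}, it thus suffices to show that $\mathcal L(Q_k)=0$ for $k\geq1$.

Fix $j\geq0$, and consider
\begin{align*}
H(z)=z^{-2}(1-az)(1-bz)(1-cz)(1-dz)\,(aqz,az^{-1};q)_j.
\end{align*}
Because $ab=cd=q$, this is invariant under $z\mapsto(qz)^{-1}$. Hence it is a finite sum of the form $H(z)=H_0+\sum_{i\geq1}H_i\,(z^{-i}+q^iz^i)$. The equations $H(a^{-1})=H(c^{-1})=0$ give
\begin{align*}
\sum_{i\geq1}H_i\,(a^i+b^i)=-H_0=\sum_{i\geq1}H_i\,(c^i+d^i).
\end{align*}
It follows that $\mathcal L$ vanishes on
\begin{align}\label{eq:killed}
\frac{H(z^{-1})-H(z)}{z-z^{-1}}=\sum_{i\geq1}H_i\,(1-q^i)\,U_{i-1}.
\end{align}

On the other hand, put $\tilde a=aq^j$. Then $H(z)=F_j\,g(z)$, where
\begin{align*}
g(z)=z^{-2}(1-\tilde az)(1-bz)(1-cz)(1-dz),
\end{align*}
and
\begin{align*}
\tilde a\;\frac{g(z^{-1})-g(z)}{z-z^{-1}}
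=(1-\tilde ab)(1-\tilde ac)(1-\tilde ad)-(1-\tilde abcd)(1-\tilde az)(1-\tilde az^{-1}).
\end{align*}
Indeed, both sides are linear in $z+z^{-1}$ with the same leading coefficient, and for generic $\tilde a$ they agree at $z=\tilde a^{-1}$. The vanishing of $\mathcal L$ on \eqref{eq:killed} therefore reads
\begin{align*}
(1-abcd\,q^j)\,\mathcal L(F_{j+1})=(1-abq^j)(1-acq^j)(1-adq^j)\,\mathcal L(F_j).
\end{align*}
Thus $\mathcal L(F_j)=(ab,ac,ad;q)_j/(abcd;q)_j$. As $abcd=q^2$, the $q$-Chu--Vandermonde sum \cite[(1.5.3)]{GR} gives
\begin{align*}
\mathcal L(Q_k)=\sum_{j=0}^k\frac{(q^{-k},q^{k+1};q)_j}{(q,q^2;q)_j}\,q^j
=\frac{(q^{1-k};q)_k}{(q^2;q)_k}\,q^{k(k+1)},
\end{align*}
which is zero for $k\geq1$.
\end{proof}

\section{The law}\label{s:law}

We are now in a position to prove the main theorem. We write $x_+=\max(x,0)$, and $\boldsymbol\delta_x$ for the unit mass at $x$.

\begin{theorem}\label{thm:law}
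Let $N\geq1$ and $0\leq n,m\leq N$. The law of $X=X(n,m,N)$ is as follows.
\begin{enumerate}
\item[(i)] If $n=0$ or $n=N$, then $X=0$ or $X=m$, respectively. If $n=1$ or $n=N-1$, then $X$ or $m-X$, respectively, is a projection of trace $m/N$. The same holds with $n$ and $m$ exchanged.
\item[(ii)] The variable $X(2,2,4)$ is uniformly distributed on $[0,2]$.
\item[(iii)] In all other cases, $N\geq5$ and $2\leq n,m\leq N-2$, and the law is
\begin{align*}
f(x)\,dx&+\Big(1-\frac{nm}{N}\Big)_{\!+}\boldsymbol\delta_0
+\Big(1-\frac{(N-n)(N-m)}{N}\Big)_{\!+}\boldsymbol\delta_{n+m-N}\\
&+\Big(1-\frac{n(N-m)}{N}\Big)_{\!+}\boldsymbol\delta_n
+\Big(1-\frac{(N-n)m}{N}\Big)_{\!+}\boldsymbol\delta_m,
\end{align*}
where $f$ is given by \eqref{eq:density} for $|x-\gamma|<2\kappa$, and is zero elsewhere. At most one of the four atoms is present.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Part (i):} The projections in a row are mutually orthogonal, and each has trace $1/N$. If $I^c$ is the complement of $I$, then $X_{I,J}+X_{I^c,J}=m$. The same argument applies to columns.

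\medskip\noindent\textbf{Part (ii):} Here $[j]=j$, and \eqref{eq:lambda} gives $\lambda_{2k-1}=k/(2k-1)$ and $\lambda_{2k}=k/(2k+1)$. So \eqref{eq:Rrec} becomes
\begin{align*}
(x-1)R_k=R_{k+1}+\frac{k^2}{4k^2-1}\,R_{k-1},
\end{align*}
the recurrence of the monic Legendre polynomials in $x-1$. Proposition \ref{prop:polys} gives the result. This case is also contained in \cite{BBC}.

\medskip\noindent\textbf{Part (iii):} For real $w\neq0$, define a measure
\begin{align*}
\mu_w=\frac{\sqrt{4\kappa^2-(x-\gamma)^2}}{2\pi\,\big(x-\chi(w)\big)}\,\mathbf 1_{|x-\gamma|<2\kappa}\,dx
\;+\;\mathbf 1_{|w|>1}\,\kappa\,(w-w^{-1})\,\boldsymbol\delta_{\chi(w)}.
\end{align*}
Since $\chi(w)\leq\gamma-2\kappa$ for $w>0$, and $\chi(w)\geq\gamma+2\kappa$ for $w<0$, this measure has the sign of $w$. We claim that
\begin{align}\label{eq:muw}
\int U_{k-1}\,d\mu_w=\kappa\,w^k,\qquad k\geq1.
\end{align}
Substituting $x=\gamma-2\kappa\cos\varphi$, the continuous part contributes
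\begin{align*}
\frac{2\kappa}{\pi}\int_0^\pi\frac{\sin k\varphi\,\sin\varphi}{w+w^{-1}-2\cos\varphi}\,d\varphi.
\end{align*}
For $|w|<1$, we have $\sin\varphi/(w+w^{-1}-2\cos\varphi)=\sum_{i\geq1}w^i\sin i\varphi$, so this equals $\kappa w^k$. The case $|w|=1$ follows by dominated convergence. For $|w|>1$, the continuous part contributes $\kappa w^{-k}$, and the atom contributes $\kappa(w^k-w^{-k})$. This proves \eqref{eq:muw}.

Now consider the following sum of positive measures:
\begin{align*}
\mu=\theta\sum_{j\geq0}\big(\mu_{aq^j}+\mu_{bq^j}-\mu_{cq^j}-\mu_{dq^j}\big).
\end{align*}
By \eqref{eq:muw} with $k=1$, their masses decrease geometrically. By Lemma \ref{lem:params}(iv), only terms with $j=0$ can have atoms, so $\mu$ has compact support. Summing \eqref{eq:muw} over $j$ gives the right side of \eqref{eq:chebyshev}. Thus $\mu$ has the same moments as $X$, by Proposition \ref{prop:chebyshev}, and so it is the law of $X$.

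The atoms of $\mu$ are as stated, by parts (ii)--(iv) of Lemma \ref{lem:params}. For the density, note that
\begin{align*}
\chi(qz)+\chi(q^{-1}z)=(N-2)\chi(z)-(N-4)\gamma,
\end{align*}
and that $\chi(bq^j)=\chi(aq^{-j-1})$ and $\chi(dq^j)=\chi(cq^{-j-1})$. With Lemma \ref{lem:params}(ii), this shows that $y_j^-=\chi(aq^j)$ and $y_j^+=\chi(cq^j)$ are the sequences \eqref{eq:poles}. The density of $\mu$ is then \eqref{eq:density}.
\end{proof}

The labels also give information about several blocks at once. Let $\mathcal M$ be the von Neumann algebra generated by the $u_{ij}$ in the GNS representation of $h$. Let $E_{I_0,J_0}$ be the trace-preserving conditional expectation onto the von Neumann subalgebra generated by all $u_{ij}$ with $i\in I_0$ and $j\in J_0$.

\begin{theorem}\label{thm:markov}
Let $N\geq4$, $I_0\subseteq I$ and $J_0\subseteq J$. Suppose that $n_0=|I_0|$ and $m_0=|J_0|$ are at most $N-2$. Then, for all $k\geq0$,
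\begin{align*}
E_{I_0,J_0}\big(R_k^{n,m}(X_{I,J})\big)
=\prod_{g=1}^k\frac{\big(\beta[g+1]-n[g]\big)\big(\beta[g+1]-m[g]\big)}{\big(\beta[g+1]-n_0[g]\big)\big(\beta[g+1]-m_0[g]\big)}\;R_k^{n_0,m_0}(X_{I_0,J_0}).
\end{align*}
In particular, $E_{I_0,J_0}$ sends every polynomial in $X_{I,J}$ to a polynomial in $X_{I_0,J_0}$.
\end{theorem}
\begin{proof}
By \eqref{eq:ratio}, $\beta[g+1]=N[g]-\beta[g-1]>(N-2)[g]$, so the denominators are positive. Apply Proposition \ref{prop:polys} once to $(I,J)$ and once to $(I_0,J_0)$, and use \eqref{eq:lambda}. This shows that $R_k^{n,m}(X_{I,J})$ and the right side of the claimed identity have the same trace against every $u_{\bi\bj}$ with $\bi\in I_0^l$ and $\bj\in J_0^l$. These monomials span a weakly dense $*$-subalgebra of the range of $E_{I_0,J_0}$, and the right side lies in that range.
\end{proof}

Suppose that $X_1,\dots,X_e$ are the sums over an increasing chain of blocks, with sides at most $N-2$. For polynomials $f_1,\dots,f_e$, the mixed moment $h\big(f_1(X_1)\cdots f_e(X_e)\big)$ can now be computed by applying Theorem \ref{thm:markov} from right to left, and then Theorem \ref{thm:law}.

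We end with two consequences of Theorem \ref{thm:law}.

\begin{corollary}
Let $N\geq5$ and $2\leq n\leq m\leq N-2$. The norm of $X(n,m,N)$ in $\mathcal M$ is $n$ if $n(N-m)<N$, and $\gamma+2\kappa$ otherwise.
\end{corollary}
\begin{proof}
The trace is faithful on $\mathcal M$ and $X$ is positive, so the norm is the largest point in the support of the law. The density is positive for $|x-\gamma|<2\kappa$. The points $0=\chi(a)$ and $n+m-N=\chi(b)$ lie below this interval, while $n=\chi(c)$ lies above it. There is no atom from the last term of the law, since $(N-n)m\geq(N-m)m\geq N$.
\end{proof}

\begin{corollary}
Let $(o_{ij})$ be the matrix of coordinates of the free orthogonal group $O_M^+$, with $M\geq3$, and let $1\leq k,l\leq M-1$. Then $M\sum_{i\leq k,\,j\leq l}o_{ij}^2$ has the density \eqref{eq:density} with $(n,m,N)=(kM,lM,M^2)$, and has no atoms.
\end{corollary}
\begin{proof}
The Weingarten formula for $O_M^+$ \cite{BC2} has the form \eqref{eq:weingarten}, with non-crossing pairings in place of partitions, and the Gram matrix $G$ at $\beta=M$. A sequence $(i_1,i_1,\dots,i_r,i_r)$ is constant on the strings of $D_\pi$ exactly when $(i_1,\dots,i_r)$ is constant on the blocks of $\pi$. So the $r$th moment of the given variable is
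\begin{align*}
M^r\sum_{\pi,\sigma\in\NC(r)}k^{|\pi|}\,G^{-1}(\pi,\sigma)\,l^{|\sigma|}.
\end{align*}
By \eqref{eq:mixedgram}, this is the $r$th moment of $X(kM,lM,M^2)$. This equality of laws also follows from the twisting theorem of \cite{BBC}. Now apply Theorem \ref{thm:law}(iii). There are no atoms, because $n$, $m$, $N-n$ and $N-m$ are all at least $\sqrt N$.
\end{proof}

\appendix

\section{Parameter identities}\label{app:params}

Here we prove Lemma \ref{lem:params}. We have
\begin{align*}
\beta=\frac{1+q}{q^{1/2}},\qquad N=\frac{(1+q)^2}{q},\qquad N-4=\frac{(1-q)^2}{q},\qquad[k]=q^{(1-k)/2}\,\frac{1-q^k}{1-q}.
\end{align*}
Put $n_1=n-1-q$ and $n_2=1+q^{-1}-n=N-n-1-q$, and define $m_1,m_2$ in the same way. Then $s=n_2/n_1$ and $t=m_2/m_1$, and replacing $n$ by $N-n$ exchanges $n_1$ and $n_2$. Expanding gives
\begin{align}
n_1+n_2&=q^{-1}-q,\qquad n_1+qn_2=(1-q)n,\qquad n_1n_2=n(N-n)-N,\label{eq:A1}\\
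n_1m_1+qn_2m_2&=(1+q)(nm-2n-2m+N),\label{eq:A2}\\
n_1m_1-n_2m_2&=(q^{-1}-q)(n+m-N),\label{eq:A3}\\
qn_2m_2-n_1m_1&=(1-q)(N-nm).\label{eq:A4}
\end{align}
Let
\begin{align*}
K=\frac{n_1m_1}{(1+q)(N-4)}.
\end{align*}
By \eqref{eq:A1} and \eqref{eq:A2}, $\kappa=Ka$ and $\gamma=K(1+a^2)$. Hence $\chi(z)=K(1-az)(1-az^{-1})$. We also have $ac=-qs$, $ad=-qt$, $bc=-q/t$ and $bd=-q/s$.

\medskip\noindent\textbf{Part (i):} For $k\geq1$, we have
\begin{align*}
n[k]-\beta[k-1]=\frac{q^{(1-k)/2}}{1-q}\,(n_1+n_2q^k),\qquad
\beta[k+1]-n[k]=\frac{q^{(1-k)/2}}{1-q}\,(n_2+n_1q^k).
\end{align*}
Substituting these into \eqref{eq:lambda} gives
\begin{align*}
\lambda_{2k-1}&=K\,\frac{(1-q^k)^2(1+sq^k)(1+tq^k)}{(1-q^{2k-1})(1-q^{2k})}=Ka\,A_{k-1},\\
\lambda_{2k}&=Kqst\,\frac{(1-q^k)^2(1+q^k/s)(1+q^k/t)}{(1-q^{2k})(1-q^{2k+1})}=Ka\,C_k.
\end{align*}

\medskip\noindent\textbf{Part (ii):} Clearly $\chi(a)=0$. By \eqref{eq:A3} and \eqref{eq:A1},
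\begin{align*}
\chi(b)&=K(1-q)(1-st)=n+m-N,&\chi(c)&=K(1+qs)(1+t)=n,\\
\chi(d)&=K(1+s)(1+qt)=m,&\kappa(a+b-c-d)&=Kq(1+s)(1+t)=1+q.
\end{align*}

\medskip\noindent\textbf{Part (iii):} For $w=a,b,c,d$, the number $\kappa\big(|w|-|w|^{-1}\big)$ is, respectively,
\begin{align*}
K(qst-1),\qquad K(q-st),\qquad K(qs-t),\qquad K(qt-s).
\end{align*}
By \eqref{eq:A4}, $\theta K(qst-1)=\theta^2(N-nm)/(N-4)=1-nm/N$. The other three expressions are obtained from the first by exchanging $n_1$ with $n_2$, or $m_1$ with $m_2$, or both.

\medskip\noindent\textbf{Part (iv):} We have $n_1-qn_2=(1+q)(n-2)\geq0$. Together with the same inequality for $N-n$, this gives $q\leq s\leq q^{-1}$, and likewise for $t$. Hence each of $|a|,|b|,|c|,|d|$ is at most $q^{-1/2}$, and the product of any two of them is at most $1$.\qed

\end{document}
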